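\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\title{Almost no contractible hypertree is collapsible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Collapsible and anticollapsible complexes are contractible. Lofano and Newman conjectured that among contractible complexes both properties are rare. We prove this for hypertrees of every fixed dimension $d\ge 5$: as $n\to\infty$, almost all contractible $d$-complexes on $n$ vertices with complete $(d-1)$-skeleton are neither collapsible nor anticollapsible. The statement about collapsibility is proved for every $d\ge 3$.
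\end{abstract}

\section{Introduction}

The simplest combinatorial certificates of contractibility come from Whitehead's collapses \cite{Whi}. An \emph{elementary collapse} deletes a face that is properly contained in exactly one other face, together with that other face. A complex is \emph{collapsible} if such steps reduce it to a vertex, and \emph{anticollapsible} if such steps lead to it from the simplex on its vertex set. Each property implies contractibility, and the dunce hat \cite{Zee} and its Alexander dual show that neither implication can be reversed.

Lofano and Newman \cite{LN} determined the dimensions in which a collapse of the simplex can get stuck, and closed their paper by asking how common such behavior is. Among $500{,}000$ random $3$-dimensional hypertrees on $8$ vertices they found only three contractible ones that are neither collapsible nor anticollapsible. They nevertheless suspected that almost all contractible complexes on many vertices are of this kind.

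We study this conjecture in the setting of their experiment. Following Kalai \cite{Kal}, a \emph{$d$-hypertree} is a $\mathbb{Q}$-acyclic $d$-dimensional complex with complete $(d-1)$-skeleton.

\begin{theorem}\label{main}
Fix $d$, and let $X$ be chosen uniformly from the contractible $d$-hypertrees on the vertex set $[n]$.
\begin{enumerate}
\item[(a)] If $d\ge 3$, then with probability tending to $1$ as $n\to\infty$ the complex $X$ is not collapsible. It does not even collapse to a complex of dimension less than $d$.
\item[(b)] If $d\ge 5$, then $X$ is anticollapsible with probability $O(n^{4-d})$.
\end{enumerate}
\end{theorem}

Alexander duality is a bijection between the $\Z$-acyclic hypertrees of dimensions $d$ and $n-d-2$, and it exchanges collapsibility with anticollapsibility \cite[Section 2.2]{LN}. In dimension at least three a hypertree is simply connected, so it is contractible exactly when it is $\Z$-acyclic. This gives the following.

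\begin{corollary}
For fixed $d\ge5$, almost all contractible hypertrees on $n$ vertices of dimension $d$, and almost all of dimension $n-d-2$, are neither collapsible nor anticollapsible.
\end{corollary}

The closest earlier work is that of Linial and Peled \cite{LP}. They bounded the number of hypertrees, conjectured that almost none collapse to a lower dimension, and listed the contractible and $\Z$-acyclic hypertrees among the classes still to be understood. Part (a) implies their conjecture for $d\geq3$. It says more, because a general hypertree can fail to collapse on account of its torsion. For instance, hypertrees drawn from the determinantal measure typically have exponentially large torsion \cite{KN,Mes}. No homological obstruction is available inside the class of contractible complexes.

Our proof does not estimate the number of contractible hypertrees. Instead we turn a typical collapsible or anticollapsible hypertree into many contractible ones that have lost the property. We do so by detaching a few free faces and reattaching them along a relative version of the dunce hat. For anticollapsibility the resulting obstruction is local. For collapsibility it is not, because a collapse may get around the new faces and remove them from the other side. We exclude this by tying the new faces to the fillings of a few cycles. The main step, Proposition \ref{large}, shows that sufficiently large fillings exist.

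\section{Preliminaries}

\subsection{Hypertrees and fillings}

Fix $d\ge3$. A \emph{cell} is a $(d+1)$-subset of $[n]$ and a \emph{ridge} is a $d$-subset. We identify a $d$-complex having complete $(d-1)$-skeleton with its set of cells. Put
\[
N=\binom nd,\qquad m=\binom{n-1}{d}=N-O(n^{d-1}).
\]
The group $Z$ of integral $(d-1)$-cycles of the simplex is free of rank $m$. The set $\cZ$ of contractible $d$-hypertrees consists of those $X$ for which $\{\partial\sigma:\sigma\in X\}$ is a basis of $Z$. So for $X\in\cZ$ every $z\in Z$ is the boundary of a unique chain
\[
c_X(z)=\sum_{\sigma\in X}f_\sigma(z)\,\sigma ,
\]
its \emph{filling}. For a cell or $d$-chain $B$ we write $c_X(B)$ and $f_\sigma(B)$ for $c_X(\partial B)$ and $f_\sigma(\partial B)$.

The \emph{degree} of a ridge is the number of cells of $X$ containing it, and the ridge is \emph{free} if its degree is $1$. A \emph{core} is a nonempty set of cells in which no ridge has degree exactly $1$. A $d$-complex collapses to a lower dimension if and only if it contains no core \cite[Section 2.1]{LN}. Let $\cC$ be the set of $X\in\cZ$ that contain no core.

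Let $\cA$ be the set of $X\in\cZ$ whose missing cells can be added one at a time, so that each is, at its turn, the only missing cell in the boundary of some $(d+1)$-simplex. This is weak saturation in the sense of \cite{Bol}. Every anticollapsible hypertree lies in $\cA$. We shall bound $|\cC|/|\cZ|$ and $|\cA|/|\cZ|$.

\begin{notation}
Throughout, $n$ is large. Implicit constants may depend on $d$ and on constants already fixed, but not on $n$ or $X$. A family is \emph{negligible} if its size is at most $e^{-cN}|\cC|$ for a constant $c>0$. We write $\tau+v$ and $\sigma-v$ for adding and deleting a vertex.

A \emph{placement} of a fixed finite set of variables is a map from that set to $[n]$. A set of placements is \emph{dense} if its proportion is bounded below by a positive constant. Non-injective placements have proportion $O(1/n)$ and are always discarded.
\end{notation}

\begin{lemma}\label{replace}
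Let $\psi_1,\dots,\psi_k$ be free ridges of $X\in\cZ$, no two in the same cell of $X$, and let $X^-$ be $X$ without the $k$ cells containing them. The boundaries of the cells of $X^-$ form a basis of the group $Z^-$ of cycles avoiding all $\psi_i$. If $\Gamma$ is a set of $k$ cells whose signed incidence matrix with the $\psi_i$ has determinant $\pm1$, then any basis of $Z^-$, together with the boundaries of the cells of $\Gamma$, is a basis of $Z$.
\end{lemma}

\begin{proof}
The map $Z\to\Z^k$ that reads off the coefficients of the $\psi_i$ has kernel $Z^-$. It sends the boundaries of the deleted cells to a basis, and those of the other cells of $X$ to zero.
\end{proof}

We use this when the $\psi_i$ are given by distinct $d$-sets of variables. The cell containing a free ridge has one further vertex, which is determined by the ridge. After discarding a proportion $O(1/n)$ of the placements, these further vertices lie outside the placement, and the hypothesis of the lemma holds.

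\subsection{Acyclic matchings}

We need only the top level of discrete Morse theory \cite{For,Cha}. An \emph{acyclic matching} assigns to some of the ridges $\tau$ a cell $\sigma_\tau\supset\tau$, so that in some linear order of the ridges each matched $\tau$ is the last ridge of $\sigma_\tau$. The unmatched ridges are the \emph{seeds}, and we put them first in the order.

The incidence matrix between the matched ridges and their cells is triangular. Hence these cells contain no core, and the matching is determined by its seeds and its cells. Conversely, reversing a collapse shows that every $X\in\cC$ is the set of cells of an acyclic matching. In that case triangularity also gives
\begin{equation}\label{last}
f_{\sigma_\tau}(z)=\pm1\quad\text{whenever $\tau$ is the last ridge of the cycle $z$ and has coefficient $\pm1$.}
\end{equation}

Let $\cM_\eps$ be the set of acyclic matchings with exactly $\lceil\eps N\rceil$ seeds. The \emph{weight} of a family $\mathcal F$ of matchings, each with $k$ pairs, is $n^{m-k}|\mathcal F|/|\cC|$. We write $\kappa$ for quantities that depend only on $\eps$ and $d$ and tend to $0$ with $\eps$. Part (a) of the next lemma is known, see \cite{LP}.

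\begin{lemma}\label{count}
\begin{enumerate}
\item[(a)] $|\cC|\ge(cn)^m$ for a constant $c>0$.
\item[(b)] $\cM_\eps$ has weight at most $e^{\kappa N}$.
\item[(c)] If $\mathcal F\subseteq\cM_\eps$ has weight $w$, then at most $e^{\kappa N}w|\cC|$ sets of $m$ cells contain the cells of a member of $\mathcal F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Deleting the coordinates of the ridges that contain the vertex $1$ identifies $Z$ with $\Z^m$. So an acyclic matching with exactly these ridges as seeds gives a member of $\cC$, and different matchings give different members.

For (a), match every other ridge $\tau$ to $\tau+v$ with $v<\min\tau$, and order the ridges by their minima. At most $n^{d-1}$ ridges have a given minimum, so the number of choices is at least $n^m\exp(-n^{d-1}\sum_{i\le n}\log(n/i))\ge(cn)^m$.

For (b), let $H=\{1,\dots,\lceil\eps n\rceil\}$ and fix one of the at most $e^{\kappa N}$ possible sets of seeds. Let $D$ be the set of ridges that avoid $1$ and either meet $H$ or are seeds. Given a matching $M$ with these seeds and $k$ pairs, unmatch the ridges containing $1$, and match each $\tau\in D$ to $\tau+v$ with $v\in H$ and $v<\min\tau$. The result is acyclic: take first the ridges meeting $H$, ordered by minima, then the remaining old seeds, and then the other ridges in their old order.

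As in (a), there are at least $n^{|D|}e^{-\kappa N}$ choices, and each gives a member of $\cC$. That member determines $m-|D|$ pairs of $M$, and the other pairs can be chosen in at most $n^{k-m+|D|}$ ways. Double counting gives (b).

For (c), the remaining $u=m-k\le\eps N$ cells can be chosen in at most $n^{(d+1)u}/u!\le n^ue^{\kappa N}$ ways.
\end{proof}

We attach a specific order to each acyclic matching. Initially only the seeds are known. Repeatedly examine the lexicographically first unexamined cell of the simplex that has exactly one unknown ridge $\tau$. If this cell is $\sigma_\tau$, then $\tau$ becomes known. Every ridge eventually becomes known, since otherwise we could consider the earliest unknown one in an order witnessing acyclicity. From now on, ridges are ordered by the time at which they become known. A vertex $v$ is an \emph{early apex} of $\tau$ if $\tau$ is the last ridge of $\tau+v$.

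\begin{lemma}\label{early}
For every $\eta>0$ there is $\delta>0$ with the following property. Among the acyclic matchings with any given number of seeds, those in which more than $\eta N$ matched ridges have fewer than $\delta n$ early apexes have weight at most $e^{-N}$.
\end{lemma}

\begin{proof}
Let $r_\tau$ be the number of cells examined while $\tau$ was their only unknown ridge. It is at most the number of early apexes of $\tau$. The seeds and the numbers $r_\tau$ allow us to rerun the process, so they determine the matching. With $k$ pairs there are therefore at most $4^N\delta^{\eta N}n^k$ matchings of the stated kind. Now use Lemma \ref{count}(a).
\end{proof}

\begin{lemma}\label{spread}
For every $\delta>0$ there is $\eta>0$ with the following property. Given at most $2^N$ sets of at most $\eta n^{d+1}$ cells each, all but a negligible family of the $X\in\cZ$ have fewer than $\delta n^d$ cells in each of these sets.
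\end{lemma}

\begin{proof}
With $t=\lceil\delta n^d\rceil$, the number of exceptions is at most
\[
2^N\,\frac{(\eta n^{d+1})^t}{t!}\,\frac{n^{(d+1)(m-t)}}{(m-t)!}\le 2^Ne^{2n^d}\eta^tn^m .
\]
Use Lemma \ref{count}(a) again.
\end{proof}

Next we show that anticollapsible hypertrees are usually close to collapsible. The step through an intermediate scale is borrowed from bootstrap percolation \cite{AL}.

\begin{lemma}\label{anti}
For every $\eps>0$, all but a negligible family of the $X\in\cA$ contain the cells of a matching in $\cM_\eps$.
\end{lemma}

\begin{proof}
Put $\ell=\lceil4/\eps\rceil$, $L=2(d+1)\ell$ and $g=(d+1)L$. Call a cycle in the ridge--cell incidence graph \emph{short} if it has at most $g$ cells. A cycle with $j$ cells spans at most $d+j-1$ vertices, since each cell after the first adds at most one vertex and they cannot all do so.

A uniformly random set of $m$ cells contains $j$ given cells with probability at most $(O(1/n))^j$. So it contains $t$ cell-disjoint short cycles with probability at most $(O(n^{d-1}))^t/t!$. There are $(O(n))^m$ sets of $m$ cells. By Lemma \ref{count}(a), we may therefore assume that $X$ has at most $\eps N/(4(d+1)g)$ cell-disjoint short cycles.

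Declare as seeds the ridges of all cells in a maximal family of such cycles, and all ridges of degree more than $4(d+1)/\eps$. This uses at most $\eps N/2$ seeds. The seeds are known. Whenever a cell of $X$ has exactly one unknown ridge, match the two and make that ridge known. As long as a single new seed would make at least $\ell$ ridges known, add such a seed. This happens at most $\eps N/4$ times. It suffices to show that the final set $U$ of unknown ridges is empty, because we can then unmatch some pairs to obtain a member of $\cM_\eps$.

Let $I$ be the incidence graph between $U$ and the cells of $X$ that have a ridge in $U$. It has bounded degrees and no short cycle, and each of its cells has degree at least $2$. A path in $I$ whose interior cells all have degree $2$ has fewer than $\ell$ ridges, since one seed would make them all known.

For a cell $\alpha$ of the simplex, let $\omega(\alpha)$ be the least size of a set $S\subseteq X$ whose boundary modulo $2$ agrees with that of $\alpha$ on $U$. Suppose that $\omega(\alpha)\le g$. A smallest $S$, with its ridges in $U$, is then a forest in $I$ whose leaves are ridges of $\alpha$. A forest with at most $d+1$ leaves is a union of at most $2(d+1)$ paths with interior vertices of degree $2$. Each of these paths has at most $\ell$ cells, so $\omega(\alpha)\le L$.

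We have $\omega\le1$ on $X$. If $d+1$ cells of a $(d+1)$-simplex satisfy $\omega\le L$, then the last one satisfies $\omega\le g$, and hence $\omega\le L$. Since $X\in\cA$, it follows that $\omega\le L$ for all cells.

If $\tau\in U$, choose a vertex $v\notin\tau$ that lies in no cell within distance $2L$ of $\tau$ in $I$. In the forest for $\alpha=\tau+v$, the component of $\tau$ has a leaf other than $\tau$. This leaf is a ridge of $\alpha$ and so contains $v$, a contradiction.
\end{proof}

\subsection{Free faces}

Both parts of Theorem \ref{main} need free ridges in prescribed positions. We obtain them by an argument in the spirit of Kesten's pattern theorem \cite{Kes}.

\begin{lemma}\label{pattern}
For every $\delta>0$ there are $\beta,c>0$ such that, for each set $T$ of at least $\delta N$ ridges, at most $e^{-cN}|\cC|$ members of $\cC\cup\cA$ have fewer than $\beta N/2$ free ridges in $T$.
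\end{lemma}

\begin{proof}
Put $K=8(d+1)/\delta$, and let $\delta'$ be given by Lemma \ref{early} for $\eta=1/K$. We choose $\beta$ small, and afterwards $\eps$ smaller still. For a matching, degrees and freeness refer to its own cells.

Let $M\in\cM_\eps$ have fewer than $\beta N$ free ridges in $T$, and suppose that it is not exceptional in Lemma \ref{early}. Delete from $T$ the seeds, the ridges of degree more than $K$, and the ridges of those cells $\sigma_\tau$ for which $\tau$ has fewer than $\delta'n$ early apexes. The remaining set $T'$ has at least $\delta N/2$ elements.

Put $b=\lceil\beta N\rceil$. A ridge shares $d-1$ vertices with at most $dn$ others. If $\beta$ is small, the hypergeometric tail bound shows that at least half of the $b$-subsets $S\subseteq T'$ have the following property: no ridge shares $d-1$ vertices with more than $\delta'n/2$ members of $S$.

For such an $S$, there are $t\le Kb$ matched ridges $\tau$ for which $\sigma_\tau$ contains a member of $S$ other than $\tau$. Rematch each of them to $\tau+v$, where $v$ is an early apex and $\tau+v$ contains no member of $S$ other than possibly $\tau$. There are at least $(\delta'n/2)^t$ ways to do this. Each gives a matching $M'\in\cM_\eps$ in which all members of $S$ are free.

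Conversely, fix $M'$ and $t$. The matching $M'$ has at most $\beta N+2(d+1)Kb$ free ridges in $T$, so there are at most $C^b$ possibilities for $S$, where $C$ depends only on $d$ and $\delta$. Each of the $t$ old cells contains a member of $S$. So the old pairs, which determine $M$, can be chosen in at most
\[
(d+1)^t(bn)^t/t!\le e^b((d+1)n)^t
\]
ways. If every $(M,S)$ spreads a unit mass evenly over its outputs, then each $M'$ receives at most $C_1^b$, with $C_1$ depending only on $d$ and $\delta$. For small $\beta$, the number of matchings $M$ under consideration is thus at most
\[
2C_1^b\binom{\lceil\delta N/2\rceil}{b}^{-1}|\cM_\eps|\le e^{-b}|\cM_\eps| .
\]

By Lemma \ref{count}, the matchings with fewer than $\beta N$ free ridges in $T$ lie in at most $e^{\kappa N}(e^{-N}+e^{\kappa N-b})|\cC|$ hypertrees. Every member of $\cC$ contains a matching from $\cM_\eps$, and Lemma \ref{anti} deals with $\cA$. The at most $\eps N$ further cells of a hypertree meet at most $(d+1)\eps N$ ridges. Taking $\eps$ small completes the proof.
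\end{proof}

\begin{definition}
Let $\psi$ be a $d$-set of variables. A real function of the placement is \emph{$\psi$-simple} if it is a sum of functions each of which ignores at least one variable of $\psi$.
\end{definition}

\begin{proposition}\label{free}
For all $q$ and $\delta>0$ there is $\beta>0$ such that all but a negligible family of the $X\in\cC\cup\cA$ have the following property. Let $\Omega$ be any set of placements, of proportion at least $\delta$, in which membership depends only on the signs of $q$ $\psi$-simple functions. Then the placements in $\Omega$ that make $\psi$ a free ridge of $X$ have proportion at least $\beta$.
\end{proposition}

\begin{proof}
Fix the variables outside $\psi$. For a proportion at least $\delta/2$ of the ways of doing so, the section of $\Omega$ in $[n]^d$ has proportion at least $\delta/2$. On a section, a $\psi$-simple function is specified by $dn^{d-1}$ real parameters, and its $n^d$ values are linear forms in these parameters. Such forms have $\exp(O(n^{d-1}\log n))$ sign patterns. Hence all possible sections belong to a family of $e^{o(N)}$ sets that does not depend on $X$. Apply Lemma \ref{pattern} to the set of ridges underlying each of them, and take a union bound.
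\end{proof}

The functions may depend on $X$. The indicator of any condition that ignores a variable of $\psi$ is $\psi$-simple. In particular this applies to the condition that another $d$-set of variables is free, so the proposition can be used for several ridges in succession.

\section{Constructions}

\subsection{Explicit obstructions}

\begin{definition}
Let $q\in\{1,2\}$ with $2q\le d$. Take variables $0,1,\dots,d$ and $x_1,\dots,x_{2q}$, and put
\[
\gamma=\{0,\dots,d\},\qquad t_i=\gamma-i\ \ (0\le i\le 2q),\qquad s_i=(t_{i-1}\cap t_i)+x_i\ \ (1\le i\le 2q).
\]
The configuration $\Gamma_q$ has the cells $\gamma$, $t_{i-1}+x_i$ and $t_i+x_i$ for $1\le i\le 2q$. Its \emph{inner} ridges are the $t_i$ and the $s_i$. Its other ridges are \emph{outer}.
\end{definition}

Thus $\Gamma_q$ has $k=4q+1$ cells, $k$ inner ridges and $k+d-2q$ vertices. Every cell has at least two inner ridges, and every inner ridge lies in two or three cells.

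An \emph{occurrence} of such a configuration in $X$ is a placement whose cells belong to $X$ and are the only cells of $X$ containing its inner ridges. The cells are connected through inner ridges of bounded degree. So only $O(1)$ occurrences have a given cell or a given inner ridge.

\begin{lemma}\label{gadget}
\begin{enumerate}
\item[(a)] The incidence matrix between the cells and the inner ridges of $\Gamma_q$ has determinant $\pm1$.
\item[(b)] If $\Gamma_2$ occurs in $X$, then $X\notin\cA$.
\end{enumerate}
\end{lemma}

\begin{proof}
Orient the $t_i$ as they appear in $\partial\gamma$. Modulo outer ridges, and with suitable orientations, the boundaries of the cells are
\[
t_0+\dots+t_{2q},\qquad t_{i-1}+s_i,\qquad t_i-s_i .
\]
Setting these equal to zero gives $s_i=t_i=(-1)^it_0$ and then $t_0=0$. So the square matrix in (a) has trivial cokernel.

For (b), let $Q$ be the set of cells that contain an inner ridge but do not belong to the occurrence. It is nonempty and disjoint from $X$. We claim that a $(d+1)$-simplex $\rho$ containing a cell of $Q$ contains two of them, so that no cell of $Q$ can ever be added.

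Each ridge of $\rho$ lies in two cells of $\rho$. This proves the claim if $\rho$ contains no cell of $\Gamma_2$. If it contains exactly one, then two inner ridges of that cell lead to two cells of $Q$. Otherwise there are two cases. Either $\rho=\gamma+x_i$, and $Q$ contains the three cells $t_j+x_i$ with $j\in\{0,\dots,4\}\setminus\{i-1,i\}$. Or $\rho=t_i+x_i+x_{i+1}$, and $Q$ contains $s_i+x_{i+1}$ and $s_{i+1}+x_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
By Proposition \ref{free}, all but a negligible family of the $X\in\cA$ admit $\Omega(n^{d+5})$ placements of $\Gamma_2$ whose nine inner ridges are free in $X$. Replace the nine cells containing these ridges by the cells of $\Gamma_2$. By Lemmas \ref{replace} and \ref{gadget}(a), we obtain $X'\in\cZ$ with an occurrence of $\Gamma_2$.

By Lemma \ref{gadget}(b), $X$ has no occurrence. So every occurrence in $X'$ either uses a new cell or has an inner ridge in a deleted cell, and $X'$ has only $O(1)$ occurrences. Given $X'$ and the occurrence, there are at most $n^9$ possibilities for $X$. Hence the number of these $X$ is $O(n^{4-d}|\cZ|)$.
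\end{proof}

For part (a) we need one more shape. Take the cells $\{u_i,\dots,u_{i+d}\}$ for $1\le i\le(p+1)(d+1)+1$, and call the first one the \emph{root}. For $i=h(d+1)+1$ with $2\le h\le p+1$, attach a \emph{leaf} along the ridge $\{u_i,\dots,u_{i+d}\}-u_{i+1}$, using a new variable. A \emph{comb} is obtained by keeping any subset of the $p$ leaves.

Each cell of a comb other than the root is attached to a parent along one ridge, and brings one new variable. We call these ridges \emph{inner}, and we write $B$ for the coherently oriented sum of the cells, so that the inner ridges cancel in $\partial B$. The leaves have pairwise disjoint sets of variables, and these avoid $u_1,\dots,u_{2d+2}$. Under a random placement the leaves are therefore independent uniformly random cells.

\subsection{Large fillings}

For $X\in\cZ$ and $0\le j\le d-1$ define
\[
\pi_j(X)=n^{-(2d+1-j)}\,\#\{(\sigma,\alpha):\sigma\in X,\ \alpha\text{ a cell},\ |\sigma\cap\alpha|=j,\ f_\sigma(\alpha)\ne0\}.
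\]
Up to a constant factor, this is the probability that $\sigma$ appears in the filling of $\alpha$ when the two share $j$ vertices.

\begin{proposition}\label{large}
For every $\eps>0$ there is $\delta>0$ such that, for large $n$, at most $\eps|\cZ|$ members of $\cC$ satisfy $\pi_0(X)<\delta$.
\end{proposition}

Suppose that this fails. Along a subsequence of $n$ there are then families $\cS\subseteq\cC$ with $|\cS|=\Omega(|\cZ|)$ on which $\pi_0=o(1)$ uniformly. We may pass to further subsequences and discard $o(|\cZ|)$ members of $\cS$, in particular any negligible family. Fix for every $X\in\cS$ an acyclic matching that uses all its cells. We record two consequences of sparsity.

\begin{itemize}
\item[(S1)] Suppose that $\pi_i(X)=o(1)$. Let $\tau$ be a $d$-set and $\alpha$ a $(d+1)$-set of variables, with $|\tau\cap\alpha|=i$. For all but a proportion $o(1)$ of the placements, $f_\sigma(\alpha)=0$ for every $\sigma\in X$ containing $\tau$.

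Indeed, the placements in which the further vertex of some such $\sigma$ lies in $\alpha$ have proportion $O(1/n)$. The other exceptions give pairs counted by $\pi_i$.

\item[(S2)] There is $\theta=o(1)$ such that, for $X\in\cS$, all but $\theta n^{d+1}$ cells have fillings with at most $\theta n^d$ cells. Call these cells \emph{small}. If $X'\in\cZ$ arises from $X$ by exchanging boundedly many cells for small cells, then $\pi_i(X')\le\pi_i(X)+o(1)$ for all $i$.

Indeed, $f_\sigma$ is unchanged for every retained $\sigma$ that appears in none of the fillings of the new cells.
\end{itemize}

\begin{lemma}\label{induction}
We may assume that $\pi_j=o(1)$ uniformly on $\cS$ for all $j\le d-1$.
\end{lemma}

\begin{proof}
Let $1\le j\le d-1$, and assume the statement for all smaller indices. By a diagonal argument, it suffices to reach a contradiction from the assumption that $\Omega(|\cZ|)$ members of $\cS$ have $\pi_j\ge\delta$, for a fixed $\delta>0$. We shall produce
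\begin{equation}\label{goal}
\Omega(|\cZ|\,n^{2d+2-j})
\end{equation}
triples $(X',\sigma,\alpha)$ in which $X'$ arises as in (S2) and $(\sigma,\alpha)$ is counted by $\pi_{j-1}(X')$. This is impossible, because $\pi_{j-1}(X')=o(1)$.

Write the pairs counted by $\pi_j(X)$ as $(\sigma_\tau,\alpha)$. For $\Omega(|\cZ|)$ hypertrees $X$, at least half of these pairs fall in the same one of the following two cases.

\medskip\noindent\emph{Case 1: the vertex of $\sigma_\tau\setminus\tau$ lies in $\alpha$.}
By Lemma \ref{early}, there are $\Omega(n^{2d+2-j})$ choices of such a pair together with an early apex $v\notin\alpha$ of $\tau$ for which $\tau+v$ is small. Exchange $\sigma_\tau$ for $\tau+v$. By \eqref{last} we obtain $X'\in\cZ$, and the coordinate function of $\tau+v$ in $X'$ is $\pm f_{\sigma_\tau}$. So $(\tau+v,\alpha)$ is counted by $\pi_{j-1}(X')$. The deleted vertex lies in $\alpha$, so each triple arises $O(1)$ times. This gives \eqref{goal}.

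\medskip\noindent\emph{Case 2: $|\tau\cap\alpha|=j$.}
Put $r=d-j+1\ge2$. We join two such pairs by a strip of cells. Take disjoint sets of variables $E$, $A_1$, $A_2$ of sizes $j-1$, $r$, $r-1$, and further variables $u_1,\dots,u_{3r+1},w,w'$. Put
\[
\psi_i=E\cup\{u_{i+1},\dots,u_{i+r}\}\quad(0\le i\le2r),\qquad
\beta_i=E\cup\{u_i,\dots,u_{i+r}\}\quad(1\le i\le2r+1),
\]
and
\[
\tau_1=\psi_0,\qquad \alpha_1=E\cup A_1+u_1,\qquad
\tau_2=E\cup A_2+u_{3r+1},\qquad \alpha_2=\beta_{2r+1}.
\]
Write $\sigma_h=\sigma_{\tau_h}$. The pairs $(\tau_1,\alpha_1)$ and $(\tau_2,\alpha_2)$ share only the variables of $E$. By the Cauchy--Schwarz inequality, the placements satisfying
\begin{equation}\label{two}
f_{\sigma_1}(\alpha_1)\ne0,\qquad f_{\sigma_2}(\alpha_2)\ne0
\end{equation}
are dense. We impose three further requirements, keeping the set dense at each step.

First, call a placement of $E,u_1,\dots,u_{3r+1}$ a \emph{strip of $X$} if all $\beta_i$ belong to $X$ and $\psi_1,\dots,\psi_{2r}$ have degree $2$. Each cell lies in $O(1)$ strips, so $X$ has $O(n^d)$ strips. The triple $(E,u_1,u_{3r+1})$ has $n^{d-r+2}$ possible values. We require that at most $Kn^{r-2}$ strips of $X$ have the same value of this triple as our placement, where $K$ is a large constant.

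Second, choose $u_{r+i}$ to be an early apex of $\psi_{i-1}$ for $i=1,\dots,r$, and then $w$ to be an early apex of $\psi_r$. These variables have not been constrained so far. At each step we apply Lemma \ref{early} with $\eta$ much smaller than the current proportion, so the set stays dense. We keep only the following consequence as our requirement: $\tau_1$ is the last ridge in the boundary of the ball formed by $\beta_1,\dots,\beta_r$ and $\psi_r+w$.

Third, we require $\psi_1,\dots,\psi_{2r}$ to be free in $X$. To use Proposition \ref{free}, we must express the preceding conditions through $\psi_i$-simple functions, for $1\le i\le 2r$.
\begin{itemize}
\item The condition on strips and the first condition of \eqref{two} ignore $u_{i+r}\in\psi_i$.
\item The second requirement compares the positions in the order of ridges that are different from $\psi_i$.
\item For the remaining condition, use
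\[
f_{\sigma_2}(\alpha_2)=\sum_{y\in\alpha_2}\pm f_{\sigma_2}(\alpha_2-y+w').
\]
By (S1), the terms with $y\in\tau_2$ vanish outside a proportion $o(1)$ of the placements. Each other term ignores $y\in\psi_{2r}$, and it ignores $u_{i+1}\in\psi_i$ for $i<2r$. So the sum of the other terms is $\psi_i$-simple, and we may use it in place of $f_{\sigma_2}(\alpha_2)$.
\end{itemize}
Thus the placements satisfying all the requirements are dense.

Discard a further proportion $o(1)$. We may then assume that all $\beta_i$ are small, and that the further vertices of $\sigma_1$, of $\sigma_2$ and of the cells containing $\psi_1,\dots,\psi_{2r}$ lie outside the placement. By (S1) we may also assume that
\[
f_{\sigma_1}(\psi_r+w)=0,\qquad f_{\sigma_1}(\beta_i)=0\ \ (i>r),\qquad
f_{\sigma_2}(\beta_i)=0\ \ (i\le2r),\qquad f_{\sigma_2}(\alpha_1)=0 .
\]
Let $B$ be the coherently oriented sum of all $\beta_i$. By \eqref{last} and these equalities, $f_{\sigma_1}(B)=\pm1$ and $f_{\sigma_2}(B)\ne0$.

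Form $X'$ by deleting $\sigma_1$ and the cells containing $\psi_1,\dots,\psi_{2r}$, and adding all $\beta_i$. In the notation of Lemma \ref{replace}, the cycle $\partial B$ lies in $Z^-$ and can replace $\partial\sigma_1$ in its basis. The cells $\beta_2,\dots,\beta_{2r+1}$ have a triangular incidence matrix with $\psi_1,\dots,\psi_{2r}$. Hence $X'\in\cZ$. The coefficient of $\sigma_2$ in $c_{X'}(\alpha_1)$ is
\[
f_{\sigma_2}(\alpha_1)\pm f_{\sigma_1}(\alpha_1)f_{\sigma_2}(B)\ne0,
\]
and $\sigma_2\cap\alpha_1=E$. So $(\sigma_2,\alpha_1)$ is counted by $\pi_{j-1}(X')$.

Ignoring $w$ and $w'$, we have made $\Omega(|\cZ|n^{j+5r-1})$ choices. Conversely, $(X',\sigma_2,\alpha_1)$ leaves $O(1)$ possibilities for $E,A_1,A_2,u_1,u_{3r+1}$. The new cells form a strip of $X'$, and $X'$ has only $O(1)$ strips that are not strips of $X$. So there are $O(n^{r-2})$ possibilities for this strip, and then at most $n^{2r+1}$ for the deleted cells. We obtain $\Omega(|\cZ|n^{j+2r})$ triples. Since $j+2r=2d+2-j$, this is \eqref{goal}.
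\end{proof}

\begin{proof}[Proof of Proposition \ref{large}]
Let $\cS$ be as in Lemma \ref{induction}, with $|\cS|\ge\eps'|\cZ|$ for a constant $\eps'>0$, and put $\rho=\eps'/400$. We show that planting a comb makes the filling of its root unusually long, and that this happens too often.

Let $\|\cdot\|$ be the Euclidean norm on chains. For $X\in\cS$, let $\mu=\mu(X)\ge1$ be the largest number such that a proportion at least $\rho$ of all cells $\alpha$ satisfy $\|c_X(\alpha)\|\ge\mu$. Choose $X\in\cS$, a placement of the variables of a comb, and a subset of its $p$ leaves, all uniformly at random. If $p$ is large, then with probability at least $1/2$ at least nine of the $p$ possible leaves have fillings of norm at least $\mu$.

Condition on $X$ and on such a placement. Then $c_X(B)=a+Y$, where $a$ is fixed and $Y=\frac12\sum\pm c_X(\text{leaf})$ has independent uniform signs. We have
\[
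\mathbb E\|Y\|^2\ge9\mu^2/4,\qquad \mathbb E\|Y\|^4\le3(\mathbb E\|Y\|^2)^2 .
\]
The Paley--Zygmund inequality gives $\|Y\|>\mu$ with probability at least $1/12$. By symmetry, $\|a+Y\|>\mu$ with probability at least $1/24$. We may therefore fix a comb for which
\begin{equation}\label{long}
\|c_X(B)\|>\mu
\end{equation}
has probability at least $1/48$. Let $\alpha$ be its root, let $k$ be the number of its inner ridges, and let $\beta_\psi$ be the cell attached along the inner ridge $\psi$.

With probability $1-o(1)$ all inner ridges are matched, and the following statements hold for each of them.
\begin{enumerate}
\item[(i)] If $\psi\subset\sigma\in X$, then $f_\sigma(\beta)=0$ for each cell $\beta$ of the comb not containing $\psi$, and $f_\sigma(B)=0$.
\item[(ii)] $f_{\sigma_\psi}(\beta_\psi)=\pm1$.
\item[(iii)] The cell $\sigma_\psi$ appears in the fillings of only $o(n^{d+1})$ cells.
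\end{enumerate}
The first assertion of (i) is (S1). The two cells $\psi+v$ and $\psi+v'$ of the comb that contain $\psi$ have together the same boundary as a signed sum of the cells $\psi-y+v+v'$, with $y\in\psi$. By (S1), their contributions to $f_\sigma(B)$ cancel, which proves the second assertion.

In particular, $|f_{\sigma_\psi}(\psi+v)|=|f_{\sigma_\psi}(\psi+v')|$ with probability $1-o(1)$. For any $\eta>0$, Lemma \ref{early} shows that $\psi$ has $\Omega(n)$ early apexes $v'$ with probability at least $1-\eta-o(1)$. For these $v'$ the right side equals $1$ by \eqref{last}. So (ii) fails with probability at most $\eta+o(1)$, and $\eta$ is arbitrary. Statement (iii) follows from $\pi_0=o(1)$.

Replace every $\sigma_\psi$ by $\beta_\psi$, obtaining $X'$. By (i) and (ii), the matrix $(f_{\sigma_\psi}(\beta_{\psi'}))$ is triangular with diagonal entries $\pm1$, so $X'\in\cZ$. By (i), no cell of $c_X(B)$ contains an inner ridge. Therefore
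\begin{equation}\label{newfill}
c_{X'}(\alpha)=c_X(B)-(B-\alpha),
\end{equation}
and the two chains on the right have disjoint supports.

Call a cell \emph{long} in $X'$ if the cells whose fillings have at least as large a norm form a proportion at most $2\rho$. At most a proportion $2\rho$ of the cells are long. By (iii), only $o(n^{d+1})$ fillings differ between $X$ and $X'$. So \eqref{long} and \eqref{newfill} imply that $\alpha$ is long in $X'$.

By \eqref{newfill}, $X'$ and the ordered root $\alpha$ determine the whole placement: apart from its parent, $\beta_\psi$ is the only cell of $c_{X'}(\alpha)$ containing $\psi$. There are then at most $n^k$ possibilities for $X$. Counting the pairs $(X',\alpha)$ gives
\[
\tfrac1{50}\,|\cS|\,n^{d+1+k}\le 2\rho\,|\cZ|\,n^{d+1}\,n^k ,
\]
which contradicts the choice of $\rho$.
\end{proof}

\subsection{Building a core}

Fix $\delta>0$. Call $\sigma\in X$ \emph{popular} if it appears in the fillings of at least $\delta_1n^{d+1}$ cells, where $\delta_1>0$ is a small constant. Let $\Lambda$ be the set of ridges that lie in at least two popular cells.

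\begin{lemma}\label{popular}
If $\delta_1$ is small enough, then for all but a negligible family of the $X\in\cZ$ with $\pi_0(X)\ge\delta$, there are $\Omega(n^{d+1})$ cells of the simplex all of whose ridges lie in $\Lambda$.
\end{lemma}

\begin{proof}
Let $\eta$ be given by Lemma \ref{spread} for $\delta/4$. At least $\delta n^{d+1}/2$ cells have fillings with at least $\delta n^d/2$ cells. Unpopular cells appear at most $\delta_1n^{2d+1}$ times in all fillings together. So one of these large fillings, say $c_X(\alpha)$, has at most $2\delta_1n^d/\delta$ unpopular cells.

Call a ridge bad if it lies in $\alpha$ or in one of these unpopular cells. For small $\delta_1$ there are at most $\eta n^d$ bad ridges. Apply Lemma \ref{spread} to the sets consisting of all cells that meet a given set of at most $\eta n^d$ ridges. It shows that fewer than $\delta n^d/4$ cells of $X$ contain a bad ridge.

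Every other ridge of a cell of $c_X(\alpha)$ cancels in the boundary, so it lies in at least two cells of the filling, and these are popular. Thus at least $\delta n^d/4$ cells of $X$ have all their ridges in $\Lambda$. There are only $2^N$ possible sets $\Lambda$, so a second application of Lemma \ref{spread} gives the result.
\end{proof}

Attach a comb to $\Gamma_1$, using $\gamma$ as its root and $u_1=3$. The first inner ridge of the comb is then $\gamma-3$, an outer ridge of $\Gamma_1$. Call the result $\Gamma$, and let its inner ridges be those of $\Gamma_1$ and those of the comb.

If $\Gamma$ has $k$ cells, then it has $k$ inner ridges and $k+d-2$ vertices. Every inner ridge lies in two or three cells. No cell of the comb other than $\gamma$ contains an inner ridge of $\Gamma_1$. So the incidence matrix is block triangular, and it has determinant $\pm1$ by Lemma \ref{gadget}(a).

For each of the five inner ridges $\tau$ of $\Gamma_1$, take an auxiliary variable $w_\tau$. Let $\Lambda_0$ consist of the $5d$ ridges of the cells $\tau+w_\tau$ that contain an auxiliary variable. For each of the five cells $\beta$ of $\Gamma_1$, put $B_\beta=\beta$, except that $B_\gamma$ is the whole comb. Define
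\[
z_\beta=\partial B_\beta-\sum_{\tau\subset\beta}\pm\,\partial(\tau+w_\tau),
\]
where $\tau$ runs over the inner ridges of $\Gamma_1$ in $\beta$, and the signs are chosen to cancel these ridges. The cycles $z_\beta$ consist of outer ridges of $\Gamma$ and members of $\Lambda_0$. Every outer ridge of $\Gamma$ appears in one of them.

\begin{lemma}\label{place}
There is $p$ such that, for all but a negligible family of the $X\in\cC$ with $\pi_0(X)\ge\delta$, some comb with at most $p$ leaves admits a dense set of placements with the following properties.
\begin{enumerate}
\item[(i)] All inner ridges of $\Gamma$ are free in $X$.
\item[(ii)] Every member of $\Lambda_0$ lies in two cells of $c_X(z_\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The five cells $\tau+w_\tau$ form a $(d+1)$-partite hypergraph. To see this, give the color $i$ to $i$, $x_i$ and $w_{t_i}$, and the color $i-1$ to $w_{s_i}$. A $(d+1)$-uniform hypergraph with $\Omega(n^{d+1})$ edges contains $\Omega(n^v)$ copies of any fixed $(d+1)$-partite hypergraph on $v$ vertices \cite{ES}. By Lemma \ref{popular}, the placements with $\Lambda_0\subseteq\Lambda$ are therefore dense.

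Use Proposition \ref{free} to require in addition that the inner ridges meeting $\gamma$ are free. These include the five inner ridges of $\Gamma_1$. So far no variable of a leaf has been constrained.

Choose two popular cells through each member of $\Lambda_0$, and let $\Sigma$ be the resulting set of at most $10d$ cells. It depends only on the variables of $\Gamma_1$ and the auxiliary ones. For $\sigma\in\Sigma$, each of the $p$ possible leaves has $f_\sigma\ne0$ with probability at least $\delta_1$, independently.

Now keep a uniformly random subset of the leaves. Erd\H{o}s's Littlewood--Offord inequality \cite{Erd} states that a sum of $h$ nonzero reals with independent uniform signs takes any given value with probability $O(h^{-1/2})$. It follows that $f_\sigma(z_\gamma)=0$ with probability $O((\delta_1p)^{-1/2})$. For large $p$, some fixed subset of the leaves therefore gives a dense set of placements with
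\begin{equation}\label{nonzero}
f_\sigma(z_\gamma)\ne0\quad\text{for all }\sigma\in\Sigma .
\end{equation}
This implies (ii).

Each remaining inner ridge $\psi$ avoids the variables that determine $\Sigma$. Extend $f_\sigma$ to a linear function on all $(d-1)$-chains. Then $f_\sigma(z_\gamma)$ is a sum of terms, one for each ridge of $z_\gamma$, and none of these ridges is $\psi$. So $f_\sigma(z_\gamma)$ is $\psi$-simple. Proposition \ref{free} lets us make these ridges free as well, while retaining \eqref{nonzero}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Given $\eps>0$, take $\delta$ from Proposition \ref{large}. There are boundedly many combs in Lemma \ref{place}. Fix one, and let $\mathcal G$ be the set of $X\in\cC$ for which it admits a dense set of placements as in that lemma. We show that $|\mathcal G|=O(n^{2-d}|\cZ|)$.

For $X\in\mathcal G$ and such a placement, let $X'=X^-\cup\Gamma$, in the notation of Lemma \ref{replace}. Then $X'\in\cZ$, and $\Gamma$ occurs in $X'$. The cycles $z_\beta$ avoid the inner ridges, so their fillings lie in $X^-$. Let
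\[
K=\Gamma\cup\bigcup_\beta\operatorname{supp}c_X(z_\beta)\subseteq X'.
\]
This set is a core, as we check for each kind of ridge.
\begin{itemize}
\item An inner ridge lies in at least two cells of $\Gamma$.
\item An outer ridge lies in a cell of $\Gamma$. It also appears in some $z_\beta$, so it lies in a cell of $c_X(z_\beta)$.
\item A member of $\Lambda_0$ lies in two cells of $c_X(z_\gamma)$.
\item Any other ridge of a cell of $c_X(z_\beta)$ cancels in the boundary, so it lies in two cells of this filling.
\end{itemize}

Suppose that the same $X'$ also arises from $X''\in\mathcal G$ through an occurrence $\Gamma'$. Then $X'\setminus\Gamma'\subseteq X''$ contains no core, so $K$ meets $\Gamma'$. If no inner ridge of $\Gamma'$ appears in $z_\beta$, then the filling of $z_\beta$ in $X'$ vanishes on $\Gamma'$. Indeed, only the cells of $\Gamma'$ contain those ridges, and their incidence matrix is invertible. Hence $\Gamma'$ either shares a cell with $\Gamma$ or has an inner ridge in one of the five cycles. This leaves $O(1)$ possibilities for $\Gamma'$, and for each of them at most $n^k$ possibilities for $X''$.

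Each $X\in\mathcal G$ has $\Omega(n^{k+d-2})$ suitable placements of $\Gamma$, and each $X'$ arises $O(n^k)$ times. So $|\mathcal G|=O(n^{2-d}|\cZ|)$. Summing over the combs, and adding the exceptions from Proposition \ref{large} and Lemma \ref{place}, we obtain
\[
|\cC|\le(\eps+o(1))\,|\cZ| .
\]
Since $\eps$ is arbitrary, the theorem follows.
\end{proof}

\section{Conclusions}

Theorem \ref{main} settles the conjecture of Lofano and Newman for hypertrees of every fixed dimension at least five, and its collapsibility half in dimensions three and four. It does not cover complexes with an incomplete skeleton, or complexes of unrestricted dimension.

The remaining small dimensions need a different construction. Planting $\Gamma_q$ gains a factor $n^{d-2q}$, and the proof of Lemma \ref{gadget}(b) fails for $\Gamma_1$. This is why anticollapsibility stays open for $d=3$ and $d=4$. For $d=2$ neither configuration gains a power of $n$, and $\Z$-acyclicity no longer implies contractibility.

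The proof of Proposition \ref{large} is by contradiction, so we obtain no rate of convergence in part (a). It would be interesting to know whether the contractible hypertrees outnumber the collapsible ones by a factor $e^{\Omega(n^d)}$, as Linial and Peled \cite{LP} asked for $\mathbb{Q}$-acyclic hypertrees. We also leave open the question from \cite{LN} of how many collapsible hypertrees are anticollapsible. Lemma \ref{anti} shows that the two classes are close in one sense: apart from a negligible family, an anticollapsible hypertree contains no core once an arbitrarily small proportion of its cells is deleted.

\begin{thebibliography}{99}

\bibitem{AL} M. Aizenman and J. L. Lebowitz, Metastability effects in bootstrap percolation, \emph{J. Phys. A} 21 (1988), 3801--3813.

\bibitem{Bol} B. Bollob\'as, Weakly $k$-saturated graphs, in \emph{Beitr\"age zur Graphentheorie}, Teubner, Leipzig, 1968, 25--31.

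\bibitem{Cha} M. K. Chari, On discrete Morse functions and combinatorial decompositions, \emph{Discrete Math.} 217 (2000), 101--113.

\bibitem{Erd} P. Erd\H{o}s, On a lemma of Littlewood and Offord, \emph{Bull. Amer. Math. Soc.} 51 (1945), 898--902.

\bibitem{ES} P. Erd\H{o}s and M. Simonovits, Supersaturated graphs and hypergraphs, \emph{Combinatorica} 3 (1983), 181--192.

\bibitem{For} R. Forman, Morse theory for cell complexes, \emph{Adv. Math.} 134 (1998), 90--145.

\bibitem{KN} M. Kahle and A. Newman, Topology and geometry of random 2-dimensional hypertrees, arXiv:2004.13572.

\bibitem{Kal} G. Kalai, Enumeration of $\mathbb{Q}$-acyclic simplicial complexes, \emph{Israel J. Math.} 45 (1983), 337--351.

\bibitem{Kes} H. Kesten, On the number of self-avoiding walks, \emph{J. Math. Phys.} 4 (1963), 960--969.

\bibitem{LP} N. Linial and Y. Peled, Enumeration and randomized constructions of hypertrees, arXiv:1801.02423.

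\bibitem{LN} D. Lofano and A. Newman, The worst way to collapse a simplex, arXiv:1905.07329.

\bibitem{Mes} A. M\'esz\'aros, The homology torsion growth of determinantal hypertrees, arXiv:2506.14694.

\bibitem{Whi} J. H. C. Whitehead, Simplicial spaces, nuclei and $m$-groups, \emph{Proc. London Math. Soc.} 45 (1939), 243--327.

\bibitem{Zee} E. C. Zeeman, On the dunce hat, \emph{Topology} 2 (1963), 341--358.

\end{thebibliography}

\end{document}
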